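\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Rips}{\mathcal{R}^{dir}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ft}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Directed Rips filtrations and finiteness properties of monoids]{Directed Rips filtrations and the quasi-isometry invariance of finiteness properties of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finiteness properties $\Ft_n$ and $\FP_n$ of a finitely generated group depend only on its quasi-isometry type. A monoid has a word metric too, but it is asymmetric and takes the value $\infty$. Gray and Kambites developed a theory of quasi-isometries in this setting and proved that finite presentability is an invariant of left cancellative monoids. We settle the corresponding problem for the properties left-$\Ft_n$ and left-$\FP_n$. Our tool is the directed Rips filtration, which Turner introduced for the analysis of asymmetric data. We show that a finitely generated left cancellative monoid has type left-$\Ft_n$ exactly when its directed Rips filtration is essentially $(n-1)$-connected, and that the analogous statement holds for left-$\FP_n$ over any commutative ring. A stability theorem for the filtration then shows that all these properties are quasi-isometry invariants.

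Left cancellativity cannot be dropped. We give two isometric monoids, one of type left-$\Ft_\infty$ and the other not of type left-$\FP_2$. We also prove that every finitely generated left cancellative monoid which is strongly hyperbolic has type left-$\Ft_\infty$, although its directed Rips complex may fail to be contractible at every scale.
\end{abstract}

\maketitle

\section{Introduction}

The Rips complex of a group $G$ at scale $t$ has a simplex for each finite subset of diameter at most $t$ in a word metric. It converts the coarse geometry of $G$ into a family of complexes on which $G$ acts with finitely many orbits of cells. By a criterion of Brown \cite{Brown}, the homotopical and homological finiteness properties of $G$ are determined by the way that homotopy and homology classes die as $t$ increases. This behaviour is unchanged by a quasi-isometry, which leads to one of the basic theorems of geometric group theory.

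\begin{theorem*}[Alonso \cite{Alonso}]
The properties $\Ft_n$ and $\FP_n$ are quasi-isometry invariants of finitely generated groups.
\end{theorem*}

The same finiteness properties matter for monoids, where they come in left and right versions. A monoid with a finite complete rewriting system has type left-$\FP_\infty$ \cite{Anick, Squier}, so the failure of left-$\FP_n$ is a standard obstruction to solving the word problem by rewriting. The topological property left-$\Ft_n$ was introduced by Gray and Steinberg \cite{GS}.

Monoids also have a coarse geometry. If $M$ is generated by a finite set, then $d(x,y)$ is the length of a shortest word $w$ with $xw=y$, and is $\infty$ if there is no such word. Gray and Kambites \cite{GKgroups} defined quasi-isometries for distance functions of this kind. The natural class for a geometric theory is that of \emph{left cancellative} monoids, in which $mx=my$ implies $x=y$, since these act on themselves by isometric embeddings. In this class finite presentability is a quasi-isometry invariant \cite{GKfp}. Whether Alonso's theorem extends to it has, to our knowledge, remained open for every $n\geq 2$. Note that finite presentability is a different condition from left-$\Ft_2$ for general monoids, so the case $n=2$ is part of the problem.

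To imitate the proof for groups we need complexes that remember the direction of $d$, and on which $M$ acts freely with finitely many cells in each dimension up to translation. Suitable complexes were constructed for a quite different purpose by Turner \cite{Turner}. Her \emph{directed Rips complex} at scale $t$ consists of the ordered tuples $(x_0,\ldots,x_k)$, with repeats allowed, for which $d(x_i,x_j)\leq t$ whenever $i\leq j$. Both features of this definition are useful to us. Each tuple has a first entry, from which the others can be reached, and so is a translate of a unique tuple starting at the identity. Allowing repeats makes room for the prism homotopies behind Turner's stability theorem. The complexes exhaust her preorder complex, which for a monoid is contractible. Using them we prove the following.

\begin{theorem*}
Let $M$ and $N$ be quasi-isometric, finitely generated, left cancellative monoids, and let $1\leq n\leq\infty$. Then $M$ has type left-$\Ft_n$ if and only if $N$ does. The same holds for left-$\FP_n$ over any non-zero commutative ring. Without left cancellativity, both statements are false for every $n\geq 2$, even for isometric monoids.
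\end{theorem*}

The positive part is Theorem \ref{thm:main}, which holds more generally for one-sided coarse retracts. The negative part is Theorem \ref{thm:counter}.

Rips introduced his complex in order to study hyperbolic groups, and showed that it is contractible at large scales \cite{Gromov}. Gray and Kambites \cite{GKhyp} defined strongly hyperbolic monoids, and proved that the finitely generated left cancellative ones are finitely presented. In Theorem \ref{thm:hyp} we show that they have type left-$\Ft_\infty$. There is a new difficulty here. Two geodesics with nearby endpoints need not be at finite distance from one another at equal times, and a directed path between them is guaranteed only after a delay. We absorb this delay into the dimensions of the faces in a barycentric subdivision. The resulting scale depends on the dimension, and an example shows that it has to.

\subsection{Related other works}

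Our criterion for finiteness is modelled on those of Brown \cite{Brown} and Alonso \cite{Alonso}, and its proof follows the usual comparison of two resolutions. Bieri and Renz \cite{BR} use a related filtration to study the submonoid of a group on which a character is non-negative. The stability of symmetric Rips filtrations under correspondences is due to Chazal, de Silva and Oudot \cite{CSO}. The directed filtration and the prism argument for it are from \cite{Turner}. Proving finiteness properties by contracting along a combing is a classical method for groups \cite{AlonsoComb}. Awang, Pfeiffer and Ru\v{s}kuc \cite{APR} showed that finite presentability of a general monoid is not determined by its unlabelled Cayley graph, and Theorem \ref{thm:counter} is a homological counterpart of their result.

\section{Monoids, quasi-metric spaces and quasi-isometries}\label{sec:metric}

We allow distances to be infinite throughout.

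\begin{definition}
A \emph{quasi-metric space} is a non-empty set $X$ with a function $d:X\times X\to[0,\infty]$ such that $d(x,x)=0$ and $d(x,z)\leq d(x,y)+d(y,z)$ for all $x,y,z$. We write $x\preceq y$ when $d(x,y)<\infty$.
\end{definition}

The relation $\preceq$ is a preorder. For a monoid $M$ with finite generating set $A$ we always use the word quasi-metric
$$d(x,y)=\inf\{\text{length of }w : w\in A^*,\ xw=y\},$$
and we put $|x|=d(1,x)$. Every $|x|$ is finite, and only finitely many $x$ satisfy $|x|\leq t$. If $M$ is left cancellative then $mxw=my$ is equivalent to $xw=y$, so that
\begin{equation}\label{eq:iso}
d(mx,my)=d(x,y)\quad\text{for all }m,x,y\in M.
\end{equation}

\begin{definition}[\cite{GKgroups}]
A map $f:X\to Y$ is a \emph{quasi-isometry} if there are constants $\lambda\geq1$ and $\epsilon,\mu\geq0$ such that
\begin{enumerate}[(i)]
\item $\lambda^{-1}d(x,x')-\epsilon\leq d(f(x),f(x'))\leq\lambda d(x,x')+\epsilon$ for all $x,x'\in X$, and
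\item for each $y\in Y$ there is an $x\in X$ with $d(f(x),y)\leq\mu$ and $d(y,f(x))\leq\mu$.
\end{enumerate}
\end{definition}

Changing the finite generating set of a monoid changes $d$ by a quasi-isometry. Our arguments need less than a quasi-isometry, and in particular need closeness in one direction only.

\begin{definition}
A map $f:X\to Y$ is \emph{controlled} if for every $t<\infty$ there is a $t'<\infty$ such that $d(x,x')\leq t$ implies $d(f(x),f(x'))\leq t'$. For controlled maps $f,g:X\to Y$ write $f\rightsquigarrow g$ if $\sup_x d(f(x),g(x))<\infty$. Two controlled maps are \emph{linked} if they are equivalent under the equivalence relation generated by $\rightsquigarrow$. We call $X$ a \emph{coarse retract} of $Y$ if there are controlled maps $f:X\to Y$ and $g:Y\to X$ with $g\circ f$ linked to $\id_X$.
\end{definition}

\begin{lemma}\label{lem:qi}
If there is a quasi-isometry $f:X\to Y$, then each of $X$ and $Y$ is a coarse retract of the other.
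\end{lemma}

\begin{proof}
Let $g(y)$ be a point $x$ as in (ii). Then
$$d(g(y),g(y'))\leq\lambda\big(d(fg(y),fg(y'))+\epsilon\big)\leq\lambda\big(d(y,y')+2\mu+\epsilon\big),$$
so $g$ is controlled, and so is $f$. We have $d(y,fg(y))\leq\mu$, and also
$$d(x,gf(x))\leq\lambda\big(d(f(x),fgf(x))+\epsilon\big)\leq\lambda(\mu+\epsilon).$$
Thus $\id_Y\rightsquigarrow fg$ and $\id_X\rightsquigarrow gf$.
\end{proof}

\section{Background - finiteness properties of monoids}\label{sec:background}

We recall the definitions that we need and refer to \cite{GS} for the general theory. Throughout, $\K$ is a non-zero commutative ring with unity, and actions and modules are on the left.

\begin{definition}
A monoid $M$ has \emph{type left-$\FP_n$ over $\K$} if the trivial $\K M$-module $\K$ has a projective resolution which is finitely generated in degrees at most $n$.
\end{definition}

A \emph{free $M$-CW complex} is a CW complex $X$ with an action of $M$, in which the skeleton $X^{(k)}$ is obtained from $X^{(k-1)}$ by attaching copies of $M\times D^k$ along equivariant maps. We call each such copy an \emph{$M$-cell}, and $\{1\}\times D^k$ its \emph{basic cell}.

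\begin{definition}
A monoid $M$ has \emph{type left-$\Ft_n$} if there is a contractible free $M$-CW complex with finitely many $M$-cells of dimension at most $n$.
\end{definition}

For $n=\infty$ we ask that the property holds for every finite $n$. Gray and Steinberg also allow cells of the form $Me\times D^k$ with $e$ idempotent. This makes no difference for a left cancellative monoid, whose only idempotent is $1$. With either convention, cellular chains show that left-$\Ft_n$ implies left-$\FP_n$ over every $\K$.

An equivariant map out of $M\times Z$ is the same thing as an arbitrary map out of $\{1\}\times Z$. Equivariant maps and homotopies can therefore be built one basic cell at a time, which gives the following standard lemma. By ``$(-1)$-connected'' we mean non-empty.

\begin{lemma}\label{lem:extend}
Let $X$ be a free $M$-CW complex and let $Y$ be a $(k-1)$-connected space with an action of $M$. There is an equivariant map $X^{(k)}\to Y$, and any two equivariant maps $X^{(k-1)}\to Y$ are equivariantly homotopic. If $Y$ is a free $M$-CW complex, the map can be chosen to be cellular.
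\end{lemma}

\section{Directed Rips filtrations}\label{sec:rips}

\begin{definition}[\cite{Turner}]
For a quasi-metric space $X$ and $0\leq t<\infty$, the \emph{directed Rips complex} $\Rips(X)_t$ is the set of tuples $(x_0,\ldots,x_k)$ with $d(x_i,x_j)\leq t$ for all $i\leq j$. We write $\Rips(X)_\infty$ for the union over all finite $t$. It consists of the tuples with $x_0\preceq\cdots\preceq x_k$.
\end{definition}

These sets are closed under deleting an entry and under doubling an entry, so they are simplicial sets. We use the same notation for their geometric realisations. There is one cell for each \emph{non-degenerate} tuple, meaning one in which no two consecutive entries are equal.

The next lemma is the homotopical form of the prism operator used in \cite{Turner}. An \emph{edge} of a simplicial set means any $1$-simplex, including the degenerate ones.

\begin{lemma}\label{lem:prism}
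Let $L$ be a simplicial set, and let $u$ and $v$ be maps from its vertices to a quasi-metric space $X$. Suppose that for each edge of $L$, going from $p$ to $q$, the distances
$$d(u(p),u(q)),\qquad d(u(p),v(q)),\qquad d(v(p),v(q))$$
are all at most $t$. Then $u$ and $v$ define homotopic simplicial maps $L\to\Rips(X)_t$.
\end{lemma}

\begin{proof}
In any simplicial set, the $i$th and $j$th vertices of a simplex are joined by an edge when $i\leq j$. So a map on vertices defines a simplicial map to $\Rips(X)_t$ as soon as it sends each edge to a pair at distance at most $t$. Apply this to the map on the vertices of $L\times\Delta^1$ given by $(p,0)\mapsto u(p)$ and $(p,1)\mapsto v(p)$. The edges of $L\times\Delta^1$ are of three kinds, which correspond to the three distances in the statement.
\end{proof}

\begin{definition}
Let $1\leq n<\infty$. We say that $X$ is \emph{essentially $(n-1)$-connected} if for every $t<\infty$ there is a finite $t'\geq t$ such that, for $0\leq k<n$, every continuous map $S^k\to\Rips(X)_t$ is null-homotopic in $\Rips(X)_{t'}$. We say that $X$ is \emph{essentially $(n-1)$-acyclic over $\K$} if instead the maps
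$$\tilde H_k(\Rips(X)_t;\K)\to\tilde H_k(\Rips(X)_{t'};\K)$$
are zero for $0\leq k<n$.
\end{definition}

In the language of persistence, the second condition asks for a bound on the death time of a class in terms of its birth time.

\subsection{Stability of essential connectivity}

Turner's stability theorem concerns correspondences of bounded distortion, and shifts the scale by a constant. A controlled map reparametrises the scale by an arbitrary function. Less information survives this, but enough for our purposes.

\begin{theorem}\label{thm:stable}
Let $X$ be a coarse retract of $Y$. If $Y$ is essentially $(n-1)$-connected, or essentially $(n-1)$-acyclic over $\K$, then so is $X$.
\end{theorem}

\begin{proof}
Fix $t$, and first consider controlled maps $h\rightsquigarrow h'$ from $X$ to itself. For $d(x,x')\leq t$ the quantity
$$d(h(x),h'(x'))\leq d(h(x),h(x'))+d(h(x'),h'(x'))$$
is bounded. By Lemma \ref{lem:prism}, $h$ and $h'$ induce homotopic maps $\Rips(X)_t\to\Rips(X)_s$ for all large $s$. The same then holds for any two linked maps.

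Now let $f:X\to Y$ and $g:Y\to X$ be controlled, with $gf$ linked to the identity. Choose $t_1$ so that $f$ maps $\Rips(X)_t$ into $\Rips(Y)_{t_1}$. Choose $t_2$ for $t_1$ using the hypothesis on $Y$. Finally choose $t'\geq t$ so large that $g$ maps $\Rips(Y)_{t_2}$ into $\Rips(X)_{t'}$ and that the composite
$$\Rips(X)_t\xrightarrow{\ f\ }\Rips(Y)_{t_1}\hookrightarrow\Rips(Y)_{t_2}\xrightarrow{\ g\ }\Rips(X)_{t'}$$
is homotopic to the inclusion. The middle map kills all spheres, respectively all reduced homology classes, of dimension less than $n$. Hence so does the inclusion.
\end{proof}

\section{Finiteness properties via the directed Rips filtration}\label{sec:criterion}

Let $M$ be a finitely generated left cancellative monoid, and write $E_t=\Rips(M)_t$. By \eqref{eq:iso}, $M$ acts on each $E_t$ by multiplying all the entries of a tuple on the left.

\begin{lemma}\label{lem:free}
\begin{enumerate}[(i)]
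\item Each $E_t$ is a free $M$-CW complex. For $t<\infty$ it has finitely many $M$-cells in each dimension.
\item $E_\infty$ is contractible.
\item If $X$ is a free $M$-CW complex with finitely many $M$-cells, then any equivariant map or homotopy from $X$ to $E_\infty$ has its image in some $E_t$ with $t<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(x_0,\ldots,x_k)\in E_t$. Since $x_0\preceq x_i$ we can write $x_i=x_0s_i$, and $s_i$ is unique by left cancellativity. By \eqref{eq:iso} the tuple $(1,s_1,\ldots,s_k)$ lies in $E_t$. It is non-degenerate if and only if the original tuple is. So the non-degenerate tuples of each length form a free $M$-set, with basis the ones that start with $1$. The basis is finite when $t<\infty$, because $|s_i|\leq t$.

(ii) We have $1\preceq x$ for every $x$. The prism in the proof of Lemma \ref{lem:prism}, with $u$ constant at $1$ and $v$ the identity, is therefore a contraction of $E_\infty$.

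(iii) The closed basic cells of $X$, or their products with an interval, have compact image. This image lies in a finite subcomplex and hence in some $E_t$, and $E_t$ is preserved by $M$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $M$ be a finitely generated left cancellative monoid and let $1\leq n<\infty$.
\begin{enumerate}[(a)]
\item $M$ has type left-$\Ft_n$ if and only if it is essentially $(n-1)$-connected.
\item $M$ has type left-$\FP_n$ over $\K$ if and only if it is essentially $(n-1)$-acyclic over $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) here and (b) in the Appendix.

Suppose that $X$ is a contractible free $M$-CW complex with finitely many $M$-cells in $X^{(n)}$, and fix $t<\infty$. Lemma \ref{lem:extend} provides equivariant maps
$$\beta:E_t^{(n-1)}\to X^{(n-1)}\quad\text{and}\quad\alpha:X^{(n)}\to E_\infty,$$
together with an equivariant homotopy in $E_\infty$ from $\alpha\beta$ to the inclusion of $E_t^{(n-1)}$. By Lemma \ref{lem:free}, the images of $\alpha$ and of this homotopy lie in $E_{t'}$ for some finite $t'\geq t$.

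Let $u:S^k\to E_t$ with $k<n$. After a homotopy we may assume that $u$ lands in $E_t^{(n-1)}$. As $X^{(n)}$ is $(n-1)$-connected, $\beta u$ is null-homotopic in $X^{(n)}$. So $u\simeq\alpha\beta u$ is null-homotopic in $E_{t'}$.

Conversely, suppose that $M$ is essentially $(n-1)$-connected. We construct free $M$-CW complexes $X_0\subset X_1\subset\cdots\subset X_n$, where $X_k$ has dimension at most $k$, has finitely many $M$-cells, and is $(k-1)$-connected. Start with $X_0=M$, and assume that $X_k$ has been constructed for some $k<n$.

Choose an equivariant cellular map $\alpha:X_k\to E_\infty$. Its image lies in $E_t^{(k)}$ for some $t<\infty$. Choose $t'\geq t$ so that every map $S^k\to E_t$ is null-homotopic in $E_{t'}$. Since $X_k$ is $(k-1)$-connected, there is an equivariant map $\beta:E_{t'}^{(k)}\to X_k$. For the same reason, there is an equivariant homotopy $H$ between the restrictions of $\beta\alpha$ and of the identity to the $(k-1)$-skeleton of $X_k$. We obtain $X_{k+1}$ by attaching two finite families of $M$-cells of dimension $k+1$.
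\begin{itemize}
\item On each basic $k$-cell of $X_k$, the maps $\beta\alpha$, $\id$ and $H$ fit together to give a map $\partial(D^k\times[0,1])\to X_k$. Attach an $M$-cell along it.
\item For each basic $(k+1)$-cell of $E_{t'}$, with attaching map $\theta$, attach an $M$-cell along $\beta\theta$.
\end{itemize}
The first family makes $\beta\alpha$ homotopic in $X_{k+1}$ to the inclusion of $X_k$. The second allows us to extend $\beta$ to a map $E_{t'}^{(k+1)}\to X_{k+1}$.

Let $u:S^k\to X_k$. Then $\alpha u$ is null-homotopic in $E_{t'}$, and hence in $E_{t'}^{(k+1)}$. It follows that $u\simeq\beta\alpha u$ is null-homotopic in $X_{k+1}$. Every sphere of dimension at most $k$ in $X_{k+1}$ can be deformed into $X_k$, so $X_{k+1}$ is $k$-connected. This completes the induction.

For $k\geq n$, form $X_{k+1}$ by attaching an $M$-cell along every map $S^k\to X_k$. The union of the $X_k$ is contractible and its $n$-skeleton is $X_n$.
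\end{proof}

\subsection{Quasi-isometry invariance}

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be finitely generated left cancellative monoids, with $M$ a coarse retract of $N$, and let $1\leq n\leq\infty$. If $N$ has type left-$\Ft_n$, or type left-$\FP_n$ over $\K$, then so does $M$. In particular, these properties are quasi-isometry invariants of finitely generated left cancellative monoids.
\end{theorem}

\begin{proof}
It is enough to treat finite $n$. Apply Theorem \ref{thm:criterion} to $N$, then Theorem \ref{thm:stable}, and then Theorem \ref{thm:criterion} to $M$. The last sentence follows from Lemma \ref{lem:qi}.
\end{proof}

\subsection{Comparison to monoids that are not left cancellative}

Without left cancellativity an equation $xs=xs'$ can hold for short words $s\neq s'$ for a reason that involves all of a long word $x$. Such an equation doubles an edge of the Cayley graph, which the quasi-metric does not see. This is enough to destroy the invariance.

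\begin{theorem}\label{thm:counter}
There are monoids $P$ and $Q$, each with three generators, whose word quasi-metrics are isometric, such that $Q$ has type left-$\Ft_\infty$ while $P$ does not have type left-$\FP_2$ over any $\K$.
\end{theorem}

\begin{proof}
Call a word in the letters $a,b,c$ \emph{marked} if it contains $a$ or $b$. For a word $w$, let $\pi(w)$ be the result of changing to $a$ every letter $b$ that follows a marked prefix of $w$. Let $\nu(w)$ be the result of changing to $a$ every letter $c$ that follows a marked prefix. The word $\pi(ww')$ depends only on $\pi(w)$ and $\pi(w')$, and similarly for $\nu$. So the fibres of $\pi$ and of $\nu$ are congruences on $\{a,b,c\}^*$. Let $P$ and $Q$ be the respective quotients.

The elements of either monoid have the normal forms $c^m$ and $c^mxu$, where $m\geq0$ and $x\in\{a,b\}$. Here $u\in\{a,c\}^*$ for $P$, and $u\in\{a,b\}^*$ for $Q$. An unmarked element has three distinct right multiples by generators. A marked element $v$ has two, with $va=vb$ in $P$ and $va=vc$ in $Q$. So each right Cayley graph is a rooted directed tree in which one edge leaving each marked vertex has been doubled. Exchanging $c$ with $b$ in the suffix $u$ is an isomorphism between the two trees, and hence an isometry.

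The Cayley graph of $Q$ is a free $Q$-CW complex. The maps $q\mapsto qa$ and $q\mapsto qb$ append a letter to the normal form. They are injective, and their images partition the marked elements. Attach two $Q$-cells of dimension two, along the doubled edges leaving the vertices $a$ and $b$. Every doubled edge is then filled exactly once, so the result is homotopy equivalent to a tree. Thus $Q$ has type left-$\Ft_\infty$.

The Cayley graph of $P$ gives an exact sequence
$$0\to Z\to(\K P)^3\to\K P\to\K\to0,$$
where $Z$ is its module of $1$-cycles. By the generalised Schanuel lemma, if $P$ has type left-$\FP_2$ then $Z$ is finitely generated. Now $Z$ has a $\K$-basis consisting of the cycles $D_v$ formed by the doubled edges leaving the marked vertices $v$, and $pD_v=D_{pv}$. If $Z$ were finitely generated, there would be a finite set $V$ of marked elements such that every marked element is $pv$ for some $p\in P$ and $v\in V$. Take $m$ greater than the length of every element of $V$, and write $ac^m=pv$. The map $\pi$ preserves lengths and the positions of the letter $c$. So $v$ is a power of $c$, which contradicts $v$ being marked.
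\end{proof}

\section{Combings and hyperbolic monoids}\label{sec:hyp}

In a combed group, moving every point one step along its combing line towards the identity is a simplicial map at a slightly larger scale. In a quasi-metric space such a map need not even preserve $\preceq$. The following definition only asks for a directed path between neighbouring lines after a delay.

\begin{definition}\label{def:comb}
A \emph{combing with delay} of a quasi-metric space $X$ consists of a point $o\in X$ and, for each $x\in X$, a map $\gamma_x:\Z\to X$ such that
\begin{enumerate}[(i)]
\item $\gamma_x(s)=o$ for $s\leq0$, and $\gamma_x(s)=x$ for all sufficiently large $s$,
\item $d(\gamma_x(s),\gamma_x(s+1))\leq1$ for all $s$, and
\item for every $t<\infty$ there are integers $c,C\geq0$ such that $d(\gamma_x(s),\gamma_y(s+c))\leq C$ for all $s$ whenever $d(x,y)\leq t$.
\end{enumerate}
\end{definition}

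We use the following form of simplicial approximation, which is a consequence of Kan's theorem on the functor $\mathrm{Ex}^\infty$ (see \cite{Kan} or \cite[Section III.4]{GJ}). If $Z$ is a simplicial set, then every map $S^k\to|Z|$ is represented, up to homotopy and a homeomorphism of the sphere, by a simplicial map $\sd^r\partial\Delta^{k+1}\to Z$ for some $r\geq1$. Here $\sd$ is barycentric subdivision.

\begin{proposition}\label{prop:comb}
A quasi-metric space which has a combing with delay is essentially $(n-1)$-connected for every $n$.
\end{proposition}

\begin{proof}
Fix $t$ and $n$, take $c$ and $C$ from (iii), and put $t'=\max\{t,\,C+cn+1\}$. Let $k<n$. It suffices to contract, in $\Rips(X)_{t'}$, a simplicial map $u:L\to\Rips(X)_t$ with $L=\sd^r\partial\Delta^{k+1}$ and $r\geq1$. The vertices of $L$ are the faces $\sigma$ of a finite $k$-dimensional simplicial complex, and its edges are the inclusions $\sigma\subseteq\tau$. For $s\in\Z$ define
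$$u_s(\sigma)=\gamma_{u(\sigma)}(s+c\dim\sigma).$$
If $\sigma\subsetneq\tau$, then $d(u(\sigma),u(\tau))\leq t$ and $\dim\tau\geq\dim\sigma+1$. Using (iii) once and then (ii) repeatedly, we get
$$d(u_s(\sigma),u_s(\tau))\leq C+c(\dim\tau-\dim\sigma-1)\leq C+ck.$$
The outer bound is trivially true when $\sigma=\tau$. One more application of (ii) gives $d(u_s(\sigma),u_{s+1}(\tau))\leq C+ck+1$ for all $\sigma\subseteq\tau$. By Lemma \ref{lem:prism}, $u_s$ and $u_{s+1}$ are homotopic maps to $\Rips(X)_{t'}$. The map $u_s$ is constant for $s\leq-ck$. Since $L$ is finite, it equals $u$ for large $s$.
\end{proof}

\subsection{Strongly hyperbolic monoids}

A \emph{geodesic} from $x$ to $y$ in a finitely generated monoid is a directed path of length $d(x,y)$ in the right Cayley graph. Say that a vertex $v$ is \emph{$\delta$-after} a path if $d(w,v)\leq\delta$ for some vertex $w$ of the path, and \emph{$\delta$-before} it if $d(v,w)\leq\delta$ for some such $w$.

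\begin{definition}[\cite{GKhyp}]\label{def:hyp}
A monoid is \emph{strongly hyperbolic} if, for some finite generating set and some integer $\delta\geq0$, the following holds for all geodesics $p$ from $x$ to $y$, $q$ from $y$ to $z$, and $r$ from $x$ to $z$.
\begin{enumerate}[(i)]
\item Each vertex of $r$ is $\delta$-after $p$ or $\delta$-before $q$.
\item Each vertex of $p$ is $\delta$-after $r$ or $\delta$-before $q$.
\item Each vertex of $q$ is $\delta$-after $p$ or $\delta$-before $r$.
\end{enumerate}
\end{definition}

We only need (i) and (ii). They provide short paths between two geodesics, but these paths could lead a long way backwards. The next lemma lets us rule that out.

\begin{lemma}\label{lem:units}
Let $M$ be finitely generated and left cancellative. For each $\delta$ there is an integer $K$ such that $x\preceq y$ and $d(y,x)\leq\delta$ imply $d(x,y)\leq K$.
\end{lemma}

\begin{proof}
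Write $y=xw$ and $x=yg$ with $|g|\leq\delta$. Cancelling in $x=xwg$ and $y=ygw$ shows that $g$ is a unit with inverse $w$. So we can take $K$ to be the maximum of $|g^{-1}|$ over the finitely many units $g$ with $|g|\leq\delta$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Every finitely generated, left cancellative, strongly hyperbolic monoid has type left-$\Ft_\infty$.
\end{theorem}

\begin{proof}
For each $x$ choose a geodesic $\gamma_x(0),\ldots,\gamma_x(|x|)$ from $1$ to $x$, and extend it to $\Z$ by making it constant at both ends. Then $|\gamma_x(s)|=s$ for $0\leq s\leq|x|$. By Proposition \ref{prop:comb} and Theorem \ref{thm:criterion}, it suffices to verify condition (iii) of Definition \ref{def:comb}. Let $t$ be a non-negative integer, take $K$ from Lemma \ref{lem:units}, and put
$$c=3\delta+t,\qquad C=5\delta+2t+K+1.$$
Suppose that $d(x,y)\leq t$. Apply Definition \ref{def:hyp} to $p=\gamma_x$, $r=\gamma_y$ and a geodesic $q$ from $x$ to $y$. Any vertex $w$ which is $\delta$-before $q$ satisfies $d(w,y)\leq\delta+t$. We bound $d(\gamma_x(s),\gamma_y(s+c))$ in three cases.

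\emph{Case 1: $s<0$.} Here $\gamma_x(s)=1$, so the distance is at most $c$.

\emph{Case 2: $s\geq0$ and $s\geq|y|-c$.} Here $\gamma_y(s+c)=y$. Put $s_1=\max\{s,\,|y|+\delta+1\}$, so that $0\leq s_1-s\leq4\delta+t+1$. If $s_1\geq|x|$ then $\gamma_x(s_1)=x$. Otherwise $|\gamma_x(s_1)|=s_1>|y|+\delta$, so $\gamma_x(s_1)$ is not $\delta$-after $r$, and by (ii) it is $\delta$-before $q$. Either way $d(\gamma_x(s_1),y)\leq\delta+t$. Hence $d(\gamma_x(s),y)\leq5\delta+2t+1$.

\emph{Case 3: $0\leq s<|y|-c$.} Put $v=\gamma_y(s+\delta)$. Then $d(v,y)=|y|-s-\delta>\delta+t$, so by (i) there is an $s'$ with $0\leq s'\leq|x|$ and $d(\gamma_x(s'),v)\leq\delta$. Since $s+\delta=|v|\leq s'+\delta$, we have $s'\geq s$. We claim that $s'\leq s+2\delta+K$.

To prove the claim we may assume that $s'\geq s+2\delta$. Put $w=\gamma_x(s+2\delta)$. Then $d(w,y)\geq|y|-s-2\delta>\delta+t$, so by (ii) there is a vertex $v'$ of $r$ with $d(v',w)\leq\delta$. We have $|v'|\geq|w|-\delta=|v|$, so $v'$ does not come earlier than $v$ on $r$. Therefore
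$$v\preceq v'\preceq w\preceq\gamma_x(s').$$
Lemma \ref{lem:units} now gives $d(v,\gamma_x(s'))\leq K$. So $s'\leq|v|+K=s+\delta+K$, which proves the claim.

It follows that $d(\gamma_x(s),v)\leq(s'-s)+\delta\leq3\delta+K$. Moving a further $c-\delta$ steps along $r$ gives $d(\gamma_x(s),\gamma_y(s+c))\leq5\delta+t+K$.

In all three cases the distance is at most $C$.
\end{proof}

\subsection{Comparison to Rips' theorem for groups}

For a hyperbolic group a single scale works in all dimensions. The scale in Proposition \ref{prop:comb} grows with the dimension, and this cannot be avoided.

Let $T$ be the submonoid of $\Z\times\Z/2$ generated by $(1,0)$ and $(1,1)$. It is commutative and cancellative. Calling the first coordinate the \emph{level}, $T$ has one element of level $0$ and two of each positive level. There is an edge from each element to both elements of the next level. A geodesic visits each level between those of its ends exactly once, so $T$ satisfies Definition \ref{def:hyp} with $\delta=1$.

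For an integer $t\geq1$, the levels in a non-degenerate tuple of $\Rips(T)_t$ are strictly increasing and differ by at most $t$. So this complex has dimension $t$. Any $t+1$ consecutive positive levels span a join of $t+1$ two-point sets, which is a $t$-sphere. This sphere is a non-zero cycle of top dimension. At scales less than $1$ the complex is discrete, and so $\Rips(T)_t$ is not contractible for any finite $t$.

\section{Future Directions}

Several questions are left open by this paper.
\begin{itemize}
\item Theorem \ref{thm:criterion} uses the right Cayley graph and detects left-handed properties. Are two-sided properties, such as finite derivation type, invariant under bijections that are quasi-isometries for both Cayley graphs of a cancellative monoid?
\item The proof of Proposition \ref{prop:comb} gives no useful bound on the number of cells in a null-homotopy. Do strongly hyperbolic left cancellative monoids satisfy polynomial isoperimetric inequalities in every dimension?
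\item The monoid $T$ has no non-trivial units, but its group of fractions has torsion. Is there an algebraic condition on a strongly hyperbolic left cancellative monoid which ensures that its directed Rips complex is contractible at some finite scale?
\item Between Theorems \ref{thm:main} and \ref{thm:counter} lie many monoids in which left cancellation fails in a limited way. Which of these can be included in the invariance theorem?
\end{itemize}

\section{APPENDIX}

\subsection{The homological criterion}

We prove part (b) of Theorem \ref{thm:criterion}. Let $C_*(t)$ be the cellular chain complex of $E_t$ with coefficients in $\K$. By Lemma \ref{lem:free}, $C_*(\infty)$ is a free resolution of the trivial $\K M$-module $\K$. It is the increasing union of the subcomplexes $C_*(t)$ with $t<\infty$, and these are free and finitely generated in each degree. In particular, each finitely generated submodule of $C_k(\infty)$ lies in some $C_k(t)$ with $t<\infty$. All chain maps below are $\K M$-linear and preserve the augmentation, and a cycle in degree $0$ means an element of the kernel of the augmentation.

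\begin{proof}[Proof of Theorem \ref{thm:criterion}(b)]
Suppose that $P_*\to\K$ is a projective resolution which is finitely generated in degrees at most $n$. The comparison theorem gives chain maps $\alpha:P_*\to C_*(\infty)$ and $\beta:C_*(\infty)\to P_*$, and a $\K M$-linear homotopy $h$ with $\alpha\beta-\id=\partial h+h\partial$. Given $t<\infty$, choose a finite $t'\geq t$ so that $C_*(t')$ contains $\alpha(P_j)$ for $j\leq n$ and $h(C_j(t))$ for $j<n$. If $z\in C_k(t)$ is a cycle and $k<n$, then $\beta z=\partial p$ for some $p\in P_{k+1}$. Hence $z=\partial(\alpha p-hz)$ is a boundary in $C_*(t')$.

Conversely, suppose that $M$ is essentially $(n-1)$-acyclic over $\K$. Assume that for some $k<n$ we have an exact sequence
$$P_k\to\cdots\to P_0\to\K\to0$$
with each $P_j$ finitely generated and free. For $k=0$ we can take $P_0=\K M$. It suffices to show that the module $Z_k\subset P_k$ of cycles is finitely generated, since the sequence can then be extended by one more term.

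Choose a chain map $\alpha:P_{\leq k}\to C_*(\infty)$. Its image lies in $C_*(t)$ for some $t<\infty$. Choose a finite $t'\geq t$ so that every $k$-cycle of $C_*(t)$ is a boundary in $C_*(t')$. By exactness there is a chain map $\beta:C_{\leq k}(t')\to P_{\leq k}$. There are also $\K M$-linear maps $h_j:P_j\to P_{j+1}$ for $0\leq j<k$ such that, with $h_{-1}=0$,
$$\id-\beta\alpha=\partial h_j+h_{j-1}\partial\quad\text{on }P_j.$$
Put $\theta=\id-\beta\alpha-h_{k-1}\partial:P_k\to P_k$. The image of $\theta$ lies in $Z_k$. For $k=0$ this is because $\beta\alpha$ preserves the augmentation, and for $k\geq1$ it is because
$$\partial\theta=(\id-\beta\alpha-\partial h_{k-1})\partial=h_{k-2}\partial\partial=0.$$
The submodule $\beta\partial C_{k+1}(t')$ lies in $Z_k$ as well.

If $z\in Z_k$, then $\alpha z=\partial w$ for some $w\in C_{k+1}(t')$, and so $z=\theta z+\beta\partial w$. Therefore
$$Z_k=\theta(P_k)+\beta\partial C_{k+1}(t'),$$
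which is finitely generated.
\end{proof}

\end{document}
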